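# The Boundary Free Energy of the Supersymmetric $t$-$J$ Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The open supersymmetric $t$-$J$ chain with integrable diagonal boundary fields is considered at finite temperature. Its boundary free energy is determined exactly for all temperatures, chemical potentials, bulk magnetic fields and boundary field strengths. Each boundary field contributes the logarithm of a Baxter function. The open ends contribute the logarithm of a ratio of two Fredholm determinants, whose kernels are given by the solution of a nonlinear integral equation. The derivation assumes neither the string hypothesis nor an exchange of the Trotter and thermodynamic limits.

## I. Introduction

The ends of a Luttinger liquid add a term of order one to its free energy, and this term governs the response of a chain that has been cut by impurities. The supersymmetric $t$-$J$ chain has both spin and charge excitations and remains integrable in the presence of boundary fields [1,2]. Essler [3] obtained its ground state boundary energy for a range of such fields and evaluated the boundary susceptibilities near half filling. He left the case of finite temperature open. Later work has treated non-parallel boundary fields at zero temperature [4] and the bulk thermodynamics [5,6]. The thermodynamic Bethe Ansatz has been applied to boundary impurities [7], but its saddle point does not give the full term of order one [8].

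For the spin-$\frac12$ XXZ chain the boundary free energy has been obtained from the quantum transfer matrix [9–12]. The essential input there is the overlap of a Bethe state with a boundary state, which for diagonal fields is Tsuchiya's determinant [13]. For nested models, overlap formulas are known when the Bethe roots come in pairs [14], and separation of variables gives determinants for some twisted chains [15]. In our problem a bulk magnetic field destroys the pairing. To our knowledge the boundary free energy has not been determined for the $t$-$J$ chain or for any other nested lattice model.

Here we solve this problem for the hamiltonian

$$
\begin{aligned}
H={}&-{\cal P}\sum_{j=1}^{L-1}\sum_{s=\uparrow,\downarrow}\big(c^\dagger_{j,s}c_{j+1,s}+{\rm h.c.}\big){\cal P}
+\sum_{j=1}^{L-1}\Big(2\vec S_j\cdot\vec S_{j+1}-\frac{n_jn_{j+1}}2+n_j+n_{j+1}\Big)\\
&-BS^z-\mu\hat N-h\,n_{1,c}-h'\,n_{L,c'} .
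\end{aligned}\tag{1}
$$

The projector $\cal P$ excludes double occupancy. The labels $c=1,2,3$ stand for spin up, hole and spin down, and $n_{j,c}$ projects site $j$ onto state $c$. Up to constants, the four boundary conditions of [3] are special cases of (1). We put $s_1=s_3=1$, $s_2=-1$ and

$$
\begin{gathered}
x_1=e^{\beta(\mu+B/2)},\quad x_2=1,\quad x_3=e^{\beta(\mu-B/2)},\quad X=x_1+x_2+x_3,\\
y_1=x_1+x_2,\quad y_3=x_2+x_3,\quad y=y_1y_3,\quad \kappa=x_1x_3 .
\end{gathered}\tag{2}
$$

From now on the $x_c$ are arbitrary positive numbers, independent of the inverse temperature $\beta$.

Our result is expressed through three functions $q_c$ that obey

$$
q_c(\xi)=1+x_c\oint_\Gamma\frac{dz}{2\pi i}\,\frac{e(z)\,q_c(z-s_c)}{\sigma(z)\,(\xi-z)},\tag{3}
$$

$$
e(z)=\exp\frac{\beta}{z(1-z)},\qquad \sigma(z)=\frac{y\,q_2(1+z)\,q_2(1-z)-\kappa}{x_2}.\tag{4}
$$

Here $\Gamma$ is a counterclockwise circle about the origin of radius less than $\frac12$, so small that $\sigma$ has no zero on or inside it, and $\xi$ lies outside $\Gamma$. The equation for $q_2$ is closed, and the other two are linear once $q_2$ is known. We show that (3) has exactly one solution that is entire in $1/\xi$, analytic in $\beta$ for all $\beta\ge0$, and equal to $1$ at $\beta=0$. With it we form the kernels

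$$
K_\pm(z,w)=\frac{e(z)}{\sigma(z)^2}\left[\frac{\kappa}{1+z-w}\pm\frac{y\,q_2(1+z)^2}{1-z-w}\right]\tag{5}
$$

and their Fredholm determinants $D_\pm=\det(1+K_\pm)$ on $\Gamma$, with measure $dw/2\pi i$.

*For all $\beta>0$ and all real $\mu,B,h,h'$ there is an $\epsilon>0$ such that the partition function $Z_L(h,h')$ of (1) satisfies*

$$
-\frac1\beta\ln Z_L=Lf+F_b+O(e^{-\epsilon L}),\qquad f=2-\frac1\beta\ln\sigma(0),\tag{6}
$$

$$
F_b=-2-\frac1\beta\ln\frac{D_-}{D_+}-\frac1\beta\ln q_c(1/h)-\frac1\beta\ln q_{c'}(1/h').\tag{7}
$$

The ratio $D_-/D_+$ is positive and analytic for all $\beta\ge0$. If $D_+$ has zeros in $\beta$, they are isolated and are cancelled by zeros of $D_-$.

We derive (7) by evaluating the overlaps exactly at finite Trotter number. This gives (7) as an identity of convergent high-temperature series, which we then continue to all temperatures.

## II. Analysis of the Quantum Transfer Matrix

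We grade the states of a site so that the hole is odd, and denote the graded permutation by $P$. After the occupation-number states are multiplied by $(-1)^{\sum_j jn_j}$, each bond term of (1) becomes $1+P_{j,j+1}$.

Take $n$ pairs of sites $j,\bar\jmath$ carrying the vector representation of $gl(2|1)$ and its dual. States of a pair are $3\times3$ matrices. Let $|\omega\rangle$ be the unit matrix and $\langle\omega|$ the supertrace, so that $\langle\omega|\omega\rangle=1$. The same symbols denote their tensor products over all pairs. With $P_{0\bar\jmath}=-|\omega\rangle\langle\omega|_{0\bar\jmath}$, the monodromy matrix and the quantum transfer matrix are

$$
T(z)=\prod_{j=1}^n(z-\theta_j+P_{0j})(z+\theta_j+P_{0\bar\jmath}),\qquad t(z)=\sum_cx_cT_{cc}(z).\tag{8}
$$

The matrix $T$ obeys the $RTT$ relation with $R(z)=z+P$. The $j$th factor maps a matrix $M_j$ to $(z-\theta_j+P_{0j})M_j(z+\theta_j-P_{0j})$. Since $P_{0\bar\jmath}$ acts as $-P_{0j}$ on $\omega$, and $P_{0\bar\jmath}^2=-P_{0\bar\jmath}$, we have

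$$
\langle\omega|T(z)=\langle\omega|\prod_{j=1}^n\big(z^2-\theta_j^2+(2\theta_j-1)P_{0j}\big).\tag{9}
$$

This is even in $z$, which is an instance of the $KT$ relation of [14,15].

We write $a(z)=\prod_j(z-\theta_j)$, $d(z)=\prod_j(z+\theta_j)$ and $A^\pm(z)=A(z\pm1)$ for any function $A$. With $E_{cc}$ a diagonal matrix unit, we define

$$
|c,\xi\rangle=\bigotimes_jk_j(\xi),\qquad k_j(\xi)=\xi-\theta_j+2\theta_jE_{cc},\qquad 
Z_L^{(n)}=\frac{(-1)^{nL}}{a(\xi)}\langle\omega|t(0)^L|c,\xi\rangle .\tag{10}
$$

Reading this lattice row by row gives $Z_L^{(n)}={\rm Tr}\,[g^{\otimes L}\prod_j{\sf t}(\theta_j)]$. Here $g={\rm diag}(x_1,x_2,x_3)$ and, with $\check R=1-\theta P$,

$$
\begin{aligned}
{\sf t}(\theta)&={\rm str}_0\Big[\check R_{01}\cdots\check R_{L-1,L}\Big(1+\frac{2\theta\,n_{L,c}}{\xi-\theta}\Big)\check R_{L-1,L}\cdots\check R_{01}\Big]\\
&=1-2\theta\Big(1+\sum_{j=1}^{L-1}P_{j,j+1}-\frac{n_{L,c}}\xi\Big)+O(\theta^2).
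\end{aligned}
$$

For $\theta_j=\beta/2n$ and fixed $L$ it follows that, locally uniformly in complex $\beta$,

$$
\lim_{n\to\infty}Z_L^{(n)}=e^{\beta(L-2)}Z_L(0,1/\xi).\tag{11}
$$

We apply the nested Bethe Ansatz [16,17] to the reference state $|\Omega\rangle$, in which the sites $j$ are in state 1 and the sites $\bar\jmath$ in state 3. The vacuum eigenvalues of the $T_{cc}$ are $a^+d$, $ad$ and $ad^-$. A Bethe vector $|\psi\rangle$ with $n$ roots on each level is described by $U(z)=\prod_j(z-u_j)$ and $V(z)=\prod_j(z-v_j)$. It has the eigenvalue

$$
\tau=x_1a^+d\,\frac{U^-}{U}+x_2ad\,\frac{U^-V^+}{UV}+x_3ad^-\frac{V^+}{V},\tag{12}
$$

as does its dual $\langle\psi^*|$. The Bethe equations say that there are monic polynomials $Q,\bar Q$ of degree $n$ with

$$
x_1a^+V+x_2aV^+=y_1UQ^+,\qquad x_3d^-U+x_2dU^-=y_3V\bar Q^- .\tag{13}
$$

These two equations are exchanged by the *mirror map* $z\to-z$, $a\leftrightarrow d$, $U\leftrightarrow V$, $Q\leftrightarrow\bar Q$, $x_1\leftrightarrow x_3$. They imply

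$$
\begin{gathered}
x_2\tau=yQ^+\bar Q^--\kappa a^+d^-,\\
\tau U=x_1a^+dU^-+y_3aV^+\bar Q^-,\qquad \tau V=x_3ad^-V^++y_1dU^-Q^+ .
\end{gathered}\tag{14}
$$

At $\theta=0$ equations (13) are solved by $U=V=Q=\bar Q=z^n$. The first one linearizes to

$$(z+1)^n(x_1\delta V-y_1\delta U)+z^n(x_2\delta V^+-y_1\delta Q^+)=0 .$$

Both brackets have degree less than $n$ and therefore vanish. The mirror equation gives $x_3\delta U=y_3\delta V$, and since $y\ne\kappa$ all variations vanish. The solution thus extends analytically to small $\theta$. This is the solution we use throughout.

Its roots are generically regular. To see this, let $\theta_j=\varepsilon\vartheta_j$ with distinct $\vartheta_j$ close to 1. By (13) and (14), for $z=O(\varepsilon)$ the polynomials $XU$, $XV$ and $X\bar Q$ are to leading order

$$x_1d+y_3a,\qquad y_1d+x_3a,\qquad (x_1+x_3)d+x_2a .$$

Their zeros are simple, as they are when all $\vartheta_j=1$, and are not zeros of $ad$. The first polynomial is coprime to the other two. These properties therefore hold for $U,V,\bar Q$ on an open set of small $\theta$. It suffices to work on this set, because the identities we need are analytic in $\theta$.

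Evaluating (14) at $z=\theta_j$ and the first equation (13) at $\theta_j-1$, we find

$$
\tau U=x_1a^+dU^-,\quad \tau V=y_1dU^-Q^+,\quad x_2a^-V=y_1U^-Q,\quad \tau Q=x_2a^-dQ^+\qquad(z=\theta_j).\tag{15}
$$

The last relation follows from the two before it. Now define

$$
q=\frac Qa,\quad \bar q(\xi)=\frac{\bar Q(-\xi)}{d(-\xi)},\quad 
\sigma(z)=\frac{\tau}{a^+d^-}=\frac{y\,q(1+z)\bar q(1-z)-\kappa}{x_2},\quad e_\theta=\frac{d\,a^-}{a\,d^-},\tag{16}
$$

and let $e_j$ be the residue of $e_\theta$ at $\theta_j$. The last relation in (15) says that the residue of $q$ at $\theta_j$ is $x_2e_jq(1+\theta_j)/\sigma(\theta_j)$. Thus $q$ satisfies (3) for $c=2$, with $e_\theta$ in place of $e$. By the mirror map, $\bar q$ satisfies the same equation with $q$ and $\bar q$ exchanged.

Choose $\Gamma$ of radius $\frac14$, and consider functions bounded and analytic in $|\xi|>\frac12$. In (3) we may replace $e$ by $e-1$, because the rest of the integrand is analytic inside $\Gamma$. If $\sup_\Gamma|e-1|$ is small, the right-hand side is therefore a contraction in a fixed small ball about $1$. The solution in this ball is unique and depends analytically on $e$, with bounds that do not involve $n$. The same applies to the coupled equations for $q,\bar q$. Hence $\bar q=q$, and $\sigma$ is even.

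## III. The Boundary Free Energy

At $\theta=0$ the operator $(-1)^nt(0)$ has rank one, with image $|\omega\rangle$ and nonzero eigenvalue $X$. For small $\theta$ it therefore has one simple eigenvalue near $X$. The associated projector $\Pi$ is analytic in $\theta$, and $t(0)(1-\Pi)=O(\theta)$.

The Bethe eigenvalue $(-1)^n\tau(0)=a(1)^2\sigma(0)$ is near $X$, and we shall see that $\langle\psi^*|\psi\rangle\neq0$. Hence $\Pi=|\psi\rangle\langle\psi^*|/\langle\psi^*|\psi\rangle$, and

$$
Z_L^{(n)}=N\,q_c(\xi)\,[a(1)^2\sigma(0)]^L+O(\theta^L),\qquad N=\langle\omega|\Pi|\omega\rangle,\quad q_c(\xi)=\frac{\langle\omega|\Pi|c,\xi\rangle}{N\,a(\xi)} .\tag{17}
$$

At $\theta=0$ we have $N=1$. We now determine $q_c$ and $N$.

### A. Contributions due to the boundary fields

Acting on the states $|c\rangle_0|b\rangle_i$, separately for $b=c$ and $b\ne c$, one verifies

$$
(\xi-\theta_i+P_{0i})\,k_i(\xi)\,(\xi+\theta_i-P_{0i})\,|c\rangle_0=(\xi+\theta_i)(\xi-\theta_i+s_c)\,|c\rangle_0\,k_i(\xi-s_c).\tag{18}
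$$

At $\xi=\theta_j$ the $j$th pair gives the operator $2\theta_j(E_{cc})_0(2\theta_jP_{0j}-1)$. This forces the auxiliary space into the state $c$, so that (18) applies to all other pairs. We obtain

$$
t(\theta_j)\,|c,\theta_j\rangle=x_c\,a(\theta_j+s_c)\,d(\theta_j)\,|c,\theta_j-s_c\rangle .\tag{19}
$$

Applying $\langle\omega|\Pi$ shows that the residue of $q_c$ at $\theta_j$ is $x_ce_jq_c(\theta_j-s_c)/\sigma(\theta_j)$. Since $q_c(\infty)=1$, this is (3) with $e_\theta$ in place of $e$. For given $\sigma$ this linear equation has a unique solution, so $q_2=q$.

That a boundary parameter enters an overlap through a Baxter function is familiar from [10,13,14]. Identity (19) gives this for all three types of field and any twist.

### B. Contribution due to the open ends

Let ${\rm Res}$ denote the resultant and $\Delta$ the Vandermonde product. We write $\doteq$ for equality up to a nonzero factor that depends only on $n$ and the $x_c$. Put $\Phi(z)=(-1)^nU(z)V(-z)$ and

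$$
{\cal N}={\rm Res}(U,a^+)^2\,{\rm Res}(V,d^-)^2\,\frac{{\rm Res}(a,d)}{{\rm Res}(a,d^-)} .\tag{20}
$$

In Appendix B we prove, for arbitrary $u_j$ and $v_j$, that

$$
\begin{gathered}
\langle\omega|\psi\rangle\langle\psi^*|\omega\rangle\doteq{\cal N}\,(\det{\cal D})^2,\\
{\cal D}_{jk}=\delta_{jk}+\frac{e_j\,d(\theta_j-1)^2}{d(\theta_j)^2\,\Phi(\theta_j-1)}\left[\frac{\Phi(\theta_j)}{1+\theta_j-\theta_k}-\frac{\Phi(-\theta_j)}{1-\theta_j-\theta_k}\right].
\end{gathered}\tag{21}
$$

In Appendix C we show that for our solution of the Bethe equations

$$
\langle\psi^*|\psi\rangle\doteq\frac{{\rm Res}(U,V)^2\,{\rm Res}(U,a^+)^2\,{\rm Res}(V,d)\,{\rm Res}(V,d^-)}{\Delta(u)^2\Delta(v)^2}\,\det G .\tag{22}
$$

Here $G$ is the Jacobian matrix, with respect to $(u,v)$, of the functions $\ln(a^+V/aV^+)$ at $u_j$ and $\ln(d^-U/dU^-)$ at $v_j$.

With $e_\theta$ in place of $e$, evaluating the Fredholm series by residues turns $D_\pm$ into $n\times n$ determinants. Their entries are those of $1+K_\pm$ at $z=\theta_j$, $w=\theta_k$, with $e(z)$ replaced by $e_j$. The first two relations in (15) read

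$$
\frac{d^-U}{d\,U^-}=\frac{x_1}{\sigma},\qquad \frac{d^-V}{d\,U^-}=\frac{y_1q(1+z)}{\sigma}\qquad(z=\theta_j).\tag{23}
$$

We multiply each by its mirror image and use $\bar q=q$. The two coefficients in (21) then become $e_j\kappa/\sigma^2$ and $e_jy\,q(1+\theta_j)^2/\sigma^2$. Therefore $\det{\cal D}=D_-$.

We next express the norm through $D_+D_-$. Let $U,V$ vary freely near the solution, and define monic $Q,\bar Q$ by interpolation:

$$
y_1U^-Q=x_2a^-V\quad(z=\theta_j),\qquad y_3V^+\bar Q=x_2d^+U\quad(z=-\theta_j).\tag{24}
$$

The left sides of (13) minus the right sides are then $a^+\alpha$ and $d^-\gamma$, with polynomials $\alpha,\gamma$ of degree less than $n$. Let $J$ be the Jacobian of the coefficients of $(\alpha,\gamma)$ with respect to those of $(U,V)$. At the solution, the variations of the logarithms that define $G$ are constant multiples of $\delta\alpha(u_j)/V(u_j)$ and $\delta\gamma(v_j)/U(v_j)$. This gives

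$$
\det G\doteq\frac{\Delta(u)^2\Delta(v)^2}{{\rm Res}(U,V)^2}\,J .\tag{25}
$$

Away from the solution we define $\tau$ by the first equation in (14). Let ${\cal E}_j$ be the value of $Q-x_2a^-dQ^+/\tau$ at $\theta_j$, and let $\bar{\cal E}_j$ be its mirror image. The equations ${\cal E}=\bar{\cal E}=0$ are the integral equations for $q$ and $\bar q$. By (16),

$$
\delta\,\frac{x_2q(1+z)}{\sigma(z)}=-\frac{\kappa\,\delta q(1+z)+y\,q(1+z)^2\,\delta\bar q(1-z)}{\sigma(z)^2}.
$$

On the variations with $\delta\bar q=\pm\delta q$ the linearized equations are thus given by $1+K_\pm$. Hence the Jacobian of $({\cal E},\bar{\cal E})$ with respect to $(Q(\theta_j),\bar Q(-\theta_j))$ equals $D_+D_-$ up to sign.

We compute this Jacobian a second time. Using (24) one checks that at $z=\theta_j$

$$
y_1U^-\tau\,{\cal E}_j=-a^-d^-\,(x_3a^+\alpha+y_1Q^+\gamma).
$$

At the solution we have $y_1UQ^+=x_1a^+V$ and $\tau U=x_1a^+dU^-$ at these points. Put

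$$M_1=x_3U\delta\alpha+x_1V\delta\gamma,\qquad M_2=U^-\delta V-V\delta U^- .$$

The variations are then

$$
\begin{aligned}
\delta{\cal E}_j&\doteq\frac{a^-d^-M_1}{d\,(U^-)^2},&\delta Q&\doteq\frac{a^-M_2}{(U^-)^2}&&(z=\theta_j),\\
\delta\bar{\cal E}_j&\doteq\frac{a^+d^+M_1}{a\,(V^+)^2},&\delta\bar Q&\doteq\frac{d^+M_2^+}{(V^+)^2}&&(z=-\theta_j).
\end{aligned}\tag{26}
$$

The maps $(\delta\alpha,\delta\gamma)\mapsto M_1$ and $(\delta U,\delta V)\mapsto M_2$ are Sylvester maps, with determinants $\pm{\rm Res}(U,V)$ and $\pm{\rm Res}(U^-,V)$ up to constants. Evaluating $M_1$ at the zeros of $ad$ contributes $\Delta(\theta)^2{\rm Res}(a,d)$. Evaluating $M_2$ at the zeros of $ad^-$ contributes $\Delta(\theta)^2{\rm Res}(a,d^-)$. Altogether

$$
D_+D_-\doteq\frac{{\rm Res}(a,d^-)\,{\rm Res}(U,V)}{{\rm Res}(a,d)\,{\rm Res}(U^-,V)}\,J\doteq\frac{{\rm Res}(a,d^-)\,{\rm Res}(V,d)}{{\rm Res}(a,d)\,{\rm Res}(V,d^-)}\,J .\tag{27}
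$$

The last step uses the product of the second equation (13) over the zeros of $V$.

Equations (22), (25) and (27) give $\langle\psi^*|\psi\rangle\doteq{\cal N}D_+D_-$, which is nonzero for small generic $\theta$. On dividing (21) by this, all resultants cancel. The remaining constant is fixed by $N=D_\pm=1$ at $\theta=0$, and we arrive at

$$
N=D_-/D_+ .\tag{28}
$$

### C. Trotter limit and continuation to all temperatures

Set $\theta_j=\beta/2n$. Then $e_\theta\to e$ uniformly on $\Gamma$, and $a(1)^2\to e^{-\beta}$. By the contraction argument of Section II, the functions $q_c$, $\sigma$ and $D_\pm$ converge to those of (3)–(5), uniformly for $\beta$ in a fixed complex disc about $0$.

We can therefore take $n\to\infty$ in each Taylor coefficient of (17). Together with (11) this gives, for every $L$,

$$
Z_L(0,1/\xi)=e^{2\beta}\frac{D_-}{D_+}\,q_c(\xi)\,[e^{-2\beta}\sigma(0)]^L+O(\beta^L).\tag{29}
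$$

In Appendix A we show without using integrability that

$$Z_L(h,h')=\lambda^L\big[C\rho_c(h)\rho_{c'}(h')+O(e^{-\epsilon L})\big],\qquad \rho_c(0)=1,$$

in a complex neighbourhood of every $\beta\ge0$. In particular each Taylor coefficient of $\ln Z_L-L\ln\lambda$ at $\beta=0$ converges as $L\to\infty$. Comparison with (29) yields, for small $\beta$,

$$
\lambda=e^{-2\beta}\sigma(0),\qquad \rho_c(h)=q_c(1/h),\qquad C\,D_+=e^{2\beta}D_- .\tag{30}
$$

The second relation continues $q_c$ to all $\beta\ge0$ and $\xi\neq0$. The first then holds for all $\beta\ge0$, so $\sigma(0)>0$. Near any given $\beta$ a fixed small circle $\Gamma$ is therefore admissible. By Cauchy's theorem neither the integral in (3) nor the Fredholm series depends on its radius.

Both sides of (3) and of the third relation in (30) are thus analytic along the whole half-line, and they agree everywhere on it. This proves (6) and (7). The solution of (3) is unique in the stated class because $e-1=O(\beta)$, so that (3) fixes its Taylor coefficients recursively.

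## IV. Boundary Properties

The two types of boundary term considered in [3] are $h\,n_1$ (type $a$) and $h(S_1^z-\frac12n_{1,2})$ (type $b$). By (7) they add

$$
F^{(a)}=h-\frac1\beta\ln q_2(1/h),\qquad F^{(b)}=-\frac h2-\frac1\beta\ln q_1(-1/h)\tag{31}
$$

to the free energy. The same expressions hold for either sign of $h$ and on both sides of the thresholds for boundary bound states.

The convergence in Appendix A is uniform in complex neighbourhoods, so (6) may be differentiated with respect to $h$, $\mu$ and $B$. All boundary susceptibilities are therefore finite and analytic at positive temperature. The occupation of the end site is

$$
\langle n_{1,c}\rangle=\frac1\beta\,\frac{\partial}{\partial h}\ln q_c(1/h).\tag{32}
$$

As an independent check we expand the result at high temperature. Put $p_c=x_c/X$ and $p=y/X^2$. Iterating (3) and expanding the determinants in traces gives

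$$
\begin{aligned}
q_c(\xi)&=1+\frac{\beta p_c}{\xi}+\beta^2p_c\Big[\frac{1-s_cp_c-2p}{\xi}+\frac1{2\xi^2}\Big]+O(\beta^3),\\
\ln\frac{D_-}{D_+}&=-2p\beta+2p\,(5p-2-3p_2)\beta^2\\
&\quad-2p\Big(\frac83+9p_2-17p+6p_2^2-30pp_2+\frac{88}3p^2\Big)\beta^3+O(\beta^4).
\end{aligned}\tag{33}
$$

The cumulant expansion of (1) at $h=h'=0$ involves the averages $m_k=\sum_cs_c^{k-1}p_c^k$ of cyclic permutations of $k$ sites. Its non-extensive part is

$$
-\beta F_b=(1+m_2)\beta+\frac{5m_2^2-4m_3-1}{2}\beta^2+\Big(\frac{22m_2^3-m_2}{3}-10m_2m_3+3m_4\Big)\beta^3+O(\beta^4).\tag{34}
$$

Inserting

$$m_2=1-2p,\qquad m_3=1-3p(1-p_2),\qquad m_4=1-4p(1-p_2+p_2^2)+2p^2,$$

one finds agreement with (7) and (33) in all three orders.

At half filling, $x_2\to0$, we put $q_2=1+x_2r$. Order by order in $\beta$, equations (3) and (4) become

$$
\sigma(z)=x_1+x_3+\kappa\,[r(1+z)+r(1-z)],\qquad r(\xi)=\oint_\Gamma\frac{dz}{2\pi i}\frac{e(z)}{\sigma(z)(\xi-z)} .\tag{35}
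$$

This is Takahashi's equation for the Heisenberg chain [18]. Equations of this kind for the bulk free energy of graded chains are due to Tsuboi [6]. In (3) the unknowns are the boundary partition functions themselves.

## V. Conclusion

We have obtained the boundary free energy of the open supersymmetric $t$-$J$ chain at every positive temperature, with no restriction on the chemical potential or on the strengths of the bulk and boundary fields. The main algebraic step is the formula (28) for the normalized overlap, which holds although the Bethe roots are not paired.

Several questions remain. We select the solution of (3) by continuation from infinite temperature, and we have not classified its other solutions. We have not excluded isolated common zeros of $D_+$ and $D_-$. Nor have we extracted the low-temperature asymptotics of (7), which would show how the singularities found in [3] are rounded. Boundary fields that are not parallel to the bulk field are not covered.

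## Appendix A

Here we establish the large-$L$ form of $Z_L$. The absence of bulk phase transitions in one dimension is due to Araki [19]. We need a boundary version, and prove it by a renewal argument.

We claim that every point with $\beta\ge0$ and $x_c>0$ has a complex neighbourhood in which

$$
Z_L(h,h')=\lambda^L\big[C\rho_c(h)\rho_{c'}(h')+O(e^{-\epsilon L})\big],\tag{A1}
$$

uniformly for $h,h'$ in compact sets. The functions $\lambda$, $C$ and $\rho_c$ are analytic, and positive for physical values of their arguments. Moreover $\rho_c$ is entire in $h$, with $\rho_c(0)=1$.

Multiply each basis state by $-1$ to the power of the number of inversions in its sequence of labels. This reverses the sign of every off-diagonal element of $P$, and turns $1+P$ into $2-W$ with

$$
W=\sum_{b\ne c}(E_{bc}\otimes E_{cb}+E_{bb}\otimes E_{cc})+2E_{22}\otimes E_{22}.
$$

This is a sum of 14 ordinary tensor products of matrix units, each with coefficient $+1$.

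We expand $e^{2\beta(L-1)}Z_L$ in a Dyson series in $W$. Each bond then carries a finite set $\eta$ of times in $[0,1]$, each marked by one of the 14 terms, with weight $\beta^{|\eta|}$ times Lebesgue measure. The total weight of the nonempty sets is $e^{14\beta}-1$. An interior site between bonds $\eta,\eta'$ contributes the trace ${\cal M}(\eta,\eta')$ of $g$ times a time-ordered product of matrix units, so $0\le{\cal M}\le X$. At an end site the field inserts a factor of modulus at most $e^{|\beta h|}$ into each term.

Let $\phi_L(h,h')$ be the sum of the terms with no empty bond, and put $\phi(\zeta;h,h')=\sum_{L\ge1}\phi_L(h,h')\zeta^L$. The weights factorize across empty bonds, and so

$$
\sum_{L\ge1}e^{2\beta(L-1)}Z_L\,\zeta^L=\phi(\zeta;h,h')+\frac{\phi(\zeta;h,0)\,\phi(\zeta;0,h')}{1-\phi(\zeta;0,0)} .\tag{A2}
$$

Fix $\beta\ge0$ and $x_c>0$. The bounded kernel $\cal M$, restricted to nonempty sets, defines a Hilbert–Schmidt operator. Apart from the term $X\zeta$, the function $\phi(\zeta;0,0)$ is $\zeta^2$ times a matrix element of its Fredholm resolvent. It is therefore meromorphic in the whole plane.

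Its Taylor coefficients are non-negative. By Pringsheim's theorem its radius of convergence $\zeta_*$ is either infinite or a pole, and in both cases $\phi\to\infty$ as $\zeta\uparrow\zeta_*$. Hence $\phi(\zeta_0;0,0)=1$ for some $0<\zeta_0<\zeta_*$. This root is simple. It is the only root in $|\zeta|\le\zeta_0$, because $\phi_1=X>0$.

For complex parameters, $|\phi_L(h,h')|$ is at most $e^{|\beta|(|h|+|h'|)}$ times the value of $\phi_L(0,0)$ at $|\beta|,|x_c|$. That value is at most $(\sum_c|x_c|)^L(e^{14|\beta|}-1)^{L-1}$. Its logarithm is convex in $\ln|\beta|$ and $\ln|x_c|$, since it is a power series with non-negative coefficients.

It follows that for any $\zeta_1<\zeta_*$ the series $\phi$ converge uniformly in $|\zeta|\le\zeta_1$, for parameters in a complex neighbourhood of the given point. At $\beta=0$ the bound alone suffices. By Rouché's theorem the root $\zeta_0$ is analytic in the parameters and remains the only root in a slightly larger disc. The residue of (A2) there gives (A1), with

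$$\lambda=\frac{e^{-2\beta}}{\zeta_0},\qquad C=\frac{e^{2\beta}}{\zeta_0\,\partial_\zeta\phi(\zeta_0;0,0)},\qquad \rho_c(h)=\phi(\zeta_0;h,0).$$

By reflection symmetry the same functions $\rho_c$ occur at both ends.

## Appendix B

Here we derive the overlap (21) by an interpolation argument of Izergin–Korepin type, as used for the six-vertex model in [13].

For $m\le n$ roots on each level we use the supertrace form of the Bethe vector [17], with auxiliary spaces ${\sf a}_j$ and ${\sf b}_j$:

$$
\Psi=\langle1^m2^m|\,{\mathbb T}_{\sf a}{\mathbb T}_{\sf b}\,{\mathbb R}\,|2^m3^m\rangle|\Omega\rangle=\langle1^m2^m|\,{\mathbb R}\,{\mathbb T}_{\sf b}{\mathbb T}_{\sf a}\,|2^m3^m\rangle|\Omega\rangle .\tag{B1}
$$

Here

$${\mathbb T}_{\sf a}=\prod_jT_{{\sf a}_j}(u_j),\qquad {\mathbb T}_{\sf b}=\prod_kT_{{\sf b}_k}(v_k),\qquad {\mathbb R}=\prod_{k}R_{{\sf b}_k{\sf a}_m}(v_k-u_m)\cdots R_{{\sf b}_k{\sf a}_1}(v_k-u_1),$$

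with the product indices increasing from left to right. We normalize

$$
|\psi(u;v)\rangle=\frac{\Psi}{\prod_{i<j}(u_i-u_j-1)(v_i-v_j+1)\,\prod_jd(u_j)\,a(v_j)} .\tag{B2}
$$

The dual vector $\langle\psi^*|$ is its image under the graded transposition $T_{ij}\to\pm T_{ji}$ of [17]. Moving an $R$-matrix for two neighbouring auxiliary spaces through (B1), and using $R(z)|cc\rangle=(z+s_c)|cc\rangle$, shows that $\psi$ is symmetric in the $u_j$ and in the $v_j$.

Let $m=n$, $(w_1,\dots,w_{2n})=(u_1,\dots,u_n,-v_1,\dots,-v_n)$ and $C_j(w)=(w^2-\theta_j^2)(w-\theta_j+1)$. We claim that $O_n=\langle\omega|\psi\rangle$ equals

$$
O_n=\pm\frac{\prod_j(2\theta_j-1)\,\prod_{i,j}C_j(w_i)}{\Delta(w)\prod_{i<j}(\theta_i-\theta_j)^2(\theta_i+\theta_j)(\theta_i+\theta_j-1)}\;\det_{2n}\left[\frac1{C_j(w_i)},\ \frac{w_i}{C_j(w_i)}\right].\tag{B3}
$$

The rows are labelled by $i$, and each $j$ supplies two columns. The proof rests on four properties.

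**(i)** *$O_n$ is symmetric in the $\theta_j$, and*

$$
\langle\psi^*|\omega\rangle=\pm\prod_j\frac{2\theta_j}{2\theta_j-1}\;O_n .\tag{B4}
$$

Read row by row, $\langle\Omega|T_1(z_1)\cdots T_M(z_M)|\omega\rangle$ is the product over $j$ of the entries ${\cal U}_{13}(\theta_j)$ of Sklyanin's double-row monodromy matrix [1] with unit $K$-matrix. The element $\langle11|\cdots|33\rangle$ of the reflection equation says that these entries commute. Hence $\langle\psi^*|\omega\rangle$ is symmetric in the $\theta_j$.

Transposition turns $\langle\psi^*|\omega\rangle$ into $\pm\langle\omega|\psi\rangle$ for the chain with its $2n$ sites in reverse order. The order within each pair is restored by the intertwiner $2\theta_j+P_{j\bar\jmath}$, which multiplies $|\Omega\rangle$ by $2\theta_j$ and $\langle\omega|$ by $2\theta_j-1$. This proves (i).

**(ii)** *$O_n$ is a polynomial of degree at most $n-1$ in each $v_k$.*

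In the first form of (B1), the entries $T_{2i}(v_k)$ act while all sites $j$ are in state 1. Thus $\Psi$ is divisible by $a(v_k)$. The symmetry of $\psi$ excludes poles at $v_i-v_j=-1$.

The degree of $\Psi$ in $v_1$ is at most $3n-1$. In the top coefficient, the line ${\sf b}_1$ is replaced by the $gl(2|1)$ generator $E_{32}$ acting on the chain and on all spaces ${\sf a}_j$. This generator commutes with ${\mathbb T}_{\sf a}$ and annihilates $\langle\omega|\langle1^n|$. So $\langle\omega|\Psi\rangle$ has degree at most $3n-2$, while the denominator in (B2) has degree $2n-1$.

**(iii)** *At $u_1=v_n=z$, $O_n$ is an even polynomial in $z$ of degree at most $2n-2$.*

The rightmost factor of $\mathbb R$ is now $P$, which puts ${\sf a}_1$ into state 3 and ${\sf b}_n$ into state 2. The other $R$-matrices involving these two spaces act on equal labels and give $\prod_{j>1}(z-u_j-1)\prod_{k<n}(v_k-z+1)$. The entry $T_{22}(z)$ acts on $|\Omega\rangle$ and gives $a(z)d(z)$. With $u',v'$ the remaining roots, we find

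$$
|\psi(z,u';v',z)\rangle=\pm T_{13}(z)\,|\psi(u';v')\rangle .\tag{B5}
$$

Property (iii) now follows from (9).

**(iv)** *At $u_1=v_n=\theta_n$,*

$$
O_n=\pm(2\theta_n-1)\prod_{i<n}(\theta_n-\theta_i+1)(\theta_n+\theta_i)\prod_{j>1}(u_j-\theta_n+1)\prod_{k<n}(v_k+\theta_n-1)\;O_{n-1}.\tag{B6}
$$

Let $T'$ and $\omega'$ refer to the first $n-1$ pairs. By (9),

$$\langle\omega|T_{13}(\theta_n)=(2\theta_n-1)\,\langle\omega'|\langle1|_n\langle3|_{\bar n}\,T'_n(\theta_n),$$

where site $n$ serves as the auxiliary space of $T'_n$. We apply this covector to $\Psi(u';v')$ in three steps.

- In the second form of (B1), the site $\bar n$ cannot return to state 3 once it has left it. The projection $\langle3|_{\bar n}$ therefore removes this site, with a factor $\prod(u'+\theta_n)\prod(v'+\theta_n-1)$.
- By the $RTT$ relation, $T'_n(\theta_n)$ moves site $n$ to the front of the chain. It multiplies the reference state by $\prod_{i<n}(\theta_n-\theta_i+1)(\theta_n+\theta_i)$.
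- In the first form of (B1), the front site cannot return to state 1 once it has left it. The projection $\langle1|_n$ removes it, with a factor $\prod(u'-\theta_n+1)\prod(v'-\theta_n)$.

With the normalization (B2) this gives (B6).

These properties determine $O_n$ from $O_{n-1}$. By (i) and (iv), the polynomial in (iii) is known at $n$ values of $z^2$, which fixes it. By symmetry in the $u_j$, $O_n$ is then known at the $n$ points $v_n=u_j$. By (ii) it is known everywhere.

The right side of (B3) is symmetric in the $\theta_j$. It is a symmetric polynomial in all the $w_i$, of degree at most $(3n-2)-(2n-1)=n-1$ in each, which gives (ii) and (iii). When two of the $w_i$ equal $\pm\theta_n$, their rows meet only the two columns with $j=n$. The resulting factorization is (B6), because

$$C_i(\theta_n)C_i(-\theta_n)=-(\theta_n^2-\theta_i^2)^2(\theta_n-\theta_i+1)(\theta_n+\theta_i-1).$$

Starting from $O_0=1$, this proves (B3).

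To reach (21), replace the two columns with label $j$ by

$$\frac1{w_i\mp\theta_j}-\frac1{w_i-\theta_j+1}.$$

This multiplies the determinant by $\pm2\theta_j(2\theta_j-1)$. Since $\Phi(z)=\prod_i(z-w_i)$, Lagrange interpolation gives

$$
\frac1{w_i-z}=\frac{a(z)d(z)}{\Phi(z)}\sum_{t=\pm\theta_k}\frac{\Phi(t)}{(ad)'(t)\,(z-t)}\,\frac1{w_i-t},
$$

which we use at $z=\theta_j-1$. We can then factor out the Cauchy matrix $1/(w_i-t)$, whose determinant is

$$\pm\frac{\Delta(w)\,\Delta(\theta)^2\,{\rm Res}(a,d)}{\prod_j\Phi(\theta_j)\Phi(-\theta_j)} .$$

The remaining factor is the unit matrix minus a matrix whose columns are equal in pairs. Its determinant reduces to size $n$ and equals $\det{\cal D}$. Thus

$$
O_n=\pm\prod_j\Phi(\theta_j-1)\prod_{i<j}\frac{\theta_i+\theta_j}{\theta_i+\theta_j-1}\,\det{\cal D}.\tag{B7}
$$

Since $\prod_j\Phi(\theta_j-1)=\pm{\rm Res}(U,a^+)\,{\rm Res}(V,d^-)$, equations (B4) and (B7) give (21).

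## Appendix C

Here we derive the norm (22). The Gaudin formula for $gl(m|n)$ was proved in [20] for the ordering in which the odd labels come last. We transfer it to our ordering by the particle-hole transformation of the nested level [16].

We absorb the twist by replacing $T$ with ${\rm diag}(x_1,-x_2,x_3)\,T$, which changes Bethe vectors only by constants. Let $(k,l)$ be $(2,3)$ or $(3,2)$. The reference state $|\Omega_l\rangle$ for the ordering $(1,k,l)$ has the sites $j$ in state 1 and the sites $\bar\jmath$ in state $l$. Call its vacuum eigenvalues $\lambda_1,\lambda_k,\lambda_l$.

Both orderings lead to the same nested problem, defined by

$$
\widehat T(z)=T_{\sf b}(z)\,R_{{\sf ba}_n}(z-u_n)\cdots R_{{\sf ba}_1}(z-u_1),
$$

with the sites $j$ in state 1 and all other labels restricted to $\{2,3\}$. This is a $gl(1|1)$ chain of $2n$ sites. Its vacuum eigenvalues on $|k^n\rangle|\Omega_l\rangle$ are $A_k(z)=\lambda_k(z)U(z+s_k)$ and $A_l(z)=\lambda_l(z)U(z)$.

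The Bethe vector has the form ${\mathbb B}_k=\langle1^n|{\mathbb T}_{\sf a}|\varphi_k\rangle$, where $|\varphi_k\rangle$ is a nested Bethe vector. After the labelling of the $u_j$ is reversed, its transpose has the form ${\mathbb C}_k=\langle\tilde\varphi_k|{\mathbb T}_{\sf a}|1^n\rangle$. Here $\langle\tilde\varphi_k|$ is a dual Bethe vector of $R_{{\sf ba}_n}\cdots R_{{\sf ba}_1}T_{\sf b}$, which has the same supertrace as $\widehat T$.

We normalize the components of $\varphi_k$ and $\tilde\varphi_k$ along $k^n$ to be

$$\frac{T_{kl}(v_1)\cdots T_{kl}(v_n)|\Omega_l\rangle}{\prod_{i<j}(v_i-v_j-s_k)}$$

and its transpose. This component is a free-fermion domain wall partition function. It is a constant times $\prod_ja(v_j)\prod_{i<j}(1\pm(\theta_i-\theta_j))$, and so does not vanish.

For $k=3$, Theorem 4.1 of [20] applies. Removing the normalization factors used there, and using the product of the Bethe equations on each level, it states that

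$$
{\mathbb C}_k{\mathbb B}_k\doteq\prod_j\lambda_1(u_j)^2\lambda_k(v_j)\lambda_l(v_j)\prod_{i\ne j}\frac{u_i-u_j+1}{u_i-u_j}\;\frac{\det G_k}{\Delta(v)^2},\tag{C1}
$$

where $G_k$ is the Jacobian matrix of the logarithmic Bethe equations. We show that (C1) holds for $k=2$ as well.

For $gl(1|1)$ the same theorem states that the on-shell vector

$$\frac{\widehat T_{kl}(v_1)\cdots\widehat T_{kl}(v_m)\,|k^n\rangle|\Omega_l\rangle}{\prod_{i<j}(v_i-v_j-s_k)}$$

and its transpose have the scalar product $\pm\Delta(v)^{-2}\prod_j[A_kA_l\,\partial_z\ln(A_k/A_l)](v_j)$.

For $k=2$ the nested Bethe roots are zeros of $Y=x_2dU^-+x_3d^-U=y_3V\bar Q^-$. By Section II these $2n$ zeros are simple, and $A_2$ does not vanish at them. The $4^n$ subsets of zeros therefore give vectors of nonzero norm. A subset with monic polynomial $S$ has the eigenvalue $aYS^+/S$, so the spectrum of ${\rm str}\,\widehat T$ is simple.

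The zeros of $V$ for $k=2$ and the zeros of $\bar Q$ for $k=3$ both give the eigenvalue $\hat\tau=y_3aV^+\bar Q^-$. Hence $\varphi_2\propto\varphi_3$ and $\tilde\varphi_2\propto\tilde\varphi_3$. The ratio ${\mathbb C}_k{\mathbb B}_k/\langle\tilde\varphi_k|\varphi_k\rangle$ is thus independent of $k$.

By simplicity of the spectrum, $\tilde\varphi_k$ is also proportional to the dual Bethe vector built from $\widehat T$. The components along $k^n$ of the vector and the dual vector built from $\widehat T$ exceed our normalization by the factors $\prod_jU(v_j)$ and $\prod_jU(v_j+s_k)$. Therefore

$$
\langle\tilde\varphi_k|\varphi_k\rangle\doteq\Delta(v)^{-2}\prod_j\big[\lambda_k\lambda_l\,\partial_z\ln(A_k/A_l)\big](v_j).\tag{C2}
$$

The second-level block of $G_k$ is diagonal, with entries $\pm\partial_z\ln(A_k/A_l)(v_j)$. Its Schur complement is the total derivative of $\ln[\lambda_1U^-/\hat\tau](u_j)$ with respect to the $u_i$, which does not depend on $k$. So the right side of (C1) divided by (C2) is also independent of $k$. This proves (C1) for $k=2$.

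Finally, comparison with (B2) gives

$$
|\psi\rangle\doteq\frac{{\rm Res}(U,V)\;{\mathbb B}_2}{{\rm Res}(U,d)\,{\rm Res}(V,a)\prod_{i<j}(u_i-u_j-1)} .
$$

The same relation holds between $\langle\psi^*|$ and ${\mathbb C}_2$, with $i>j$ in the product. Inserting (C1) yields (22).
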